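# Objective trajectory-free approximation of phase space structures to arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trajectory divergence rate measures how quickly neighboring trajectories of a steady flow separate. It depends on the observer, and its use for locating invariant manifolds has had no error estimate. This paper constructs an objective version for unsteady flows in any dimension. The construction rests on vector fields $w_k$ computed from velocity derivatives of order at most $k+2$ at a single point. If the flow is steady for some observer, that observer's divergence rate is recovered exactly. If the flow varies at a small rate $\varepsilon$ for some unknown observer, $w_k$ locates hyperbolic trajectories and slow manifolds with error $O(\varepsilon^k)$, and their stable and unstable manifolds with error $O(\varepsilon(\varepsilon+d)^{k-1})$ at distance $d$ from them. For hyperbolic trajectories of incompressible flows, no pointwise rule using the same derivatives achieves a better order.

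## 1 Introduction

Transport in a flow is organized by a small number of invariant structures. Among them are hyperbolic trajectories, slow manifolds, and their stable and unstable manifolds, which act as repelling and attracting Lagrangian coherent structures. These are usually found by integrating trajectories [2, 4], which is costly and requires data over a whole time interval.

Nave, Nolan and Ross [1] proposed the trajectory divergence rate $\dot\rho=\mathbf n^\dagger S\,\mathbf n$ as an inexpensive alternative. Here $S$ is the rate-of-strain tensor, $\mathbf n$ is the unit normal to the velocity, and the dagger denotes the transpose. They showed that $\dot\rho$ is the short-time growth rate of normal perturbations in a steady planar flow. They also gave numerical evidence that it reveals slow manifolds, and coherent structures of slowly changing flows. As they note, it is not objective.

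Other instantaneous methods fall mainly into two groups. Methods in the first group rely on the flow being slow in the frame of the data. They include the tracking of stagnation points [3], criteria based on strain along streamlines [5], and space-time bifurcation lines [6]. The zero-derivative principle [7] and computational singular perturbation [8] reach any order of accuracy in such a frame. Methods in the second group are objective, such as objective Eulerian coherent structures [9] and instantaneous Lyapunov exponents [10]. These describe short-time stretching, and can miss a hyperbolic trajectory by a fixed distance even in a steady flow (Example 2).

A further line of work estimates a preferred frame from the data. The frame may follow the strain axes [11], the mean rigid motion [16], or the motion that minimizes unsteadiness over a region [12, 13, 17]; see [14, 15] for the debate on this approach. Pedergnana and Kogelbauer [18] minimize the unsteadiness of $S$ over a region. The first step below is a pointwise variant of the fits in [12, 18]. Results that are also Lagrangian have been obtained by integrating over a time window [19, 20]. To the author's knowledge, no objective pointwise method has been proved to converge to hyperbolic trajectories, and no limit on the accuracy of such methods has been established.

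### 1.1 Main result

This paper introduces objective vector fields $w_1,w_2,\dots$ and the *objective trajectory divergence rates*

$$
\dot R_k=\Pi_kS\,\Pi_k,\qquad \Pi_k=I-\frac{w_kw_k^\dagger}{|w_k|^2}.
$$

In the plane these reduce to the scalars $\dot\rho_k=\mathbf n_k^\dagger S\,\mathbf n_k$, with $\mathbf n_k\perp w_k$. Under a generic condition on the strain field, the following hold.

1. The field $w_k$ is an algebraic function of the space and time derivatives of the velocity, up to order $k+2$, at one point. If some observer sees a steady flow, $\dot R_k$ is that observer's trajectory divergence rate (Theorem 1).
2. Suppose some unknown observer, in arbitrary rigid motion, sees the flow change at rate $\varepsilon$. Then $w_k$ gives hyperbolic trajectories and slow manifolds to $O(\varepsilon^k)$. It gives their stable and unstable manifolds to $O(\varepsilon(\varepsilon+d)^{k-1})$, with a corresponding bound for $\dot R_k$ (Theorem 2).
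3. Among all pointwise rules that use $m\ge3$ derivatives of an incompressible velocity, the least worst-case error for a hyperbolic trajectory has exact order $\varepsilon^{m-2}$, and $w_{m-2}$ attains it. With two derivatives, no rule converges (Theorem 3).

Section 2 fixes the setting, and Section 3 constructs the fields. Section 4 proves the error estimates and compares methods on an example. Section 5 proves optimality, and Section 6 concludes.

## 2 Background and notation

Consider a smooth system $\dot x=v(x,t)$ in $\mathbb R^n$, $n\geq2$, with $(\nabla v)_{ij}=\partial_jv_i$ and $S=\frac12(\nabla v+\nabla v^\dagger)$. The *$m$-jet* of $v$ at a point is the list of its space and time derivatives of order at most $m$ there.

An *observer* uses coordinates $y$ defined by $x=Q(t)y+b(t)$, with $Q\in SO(n)$. This observer moves with the rigid velocity field $\kappa_0=\dot b+\dot QQ^\dagger(x-b)$ and sees

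$$
\tilde v=Q^\dagger(v-\kappa_0),\qquad \tilde S=Q^\dagger SQ. \tag{1}
$$

A quantity is *objective* if, like $S$, it changes only by the rotation $Q$. For a vector field $Z(x,t)$, write

$$
\mathcal D_vZ=\partial_tZ+(v\cdot\nabla)Z-(Z\cdot\nabla)v. \tag{2}
$$

This is the Lie bracket of $\partial_t+v$ with $Z$, so it commutes with time-dependent changes of coordinates.

### 2.1 Normal repulsion of material curves

Let $W(t)$ be a material curve, and let $\Pi$ project onto its normal space. Along a trajectory in $W$, write a solution of the variational equation as $\xi_\perp+\beta g$. Here $\xi_\perp$ is normal to $W$, and $g$ is a nonzero tangent solution. Then $\dot\xi_\perp=(\nabla v)\xi_\perp-\dot\beta g$, and therefore

$$
\tfrac12\tfrac{d}{dt}|\xi_\perp|^2=\xi_\perp^\dagger\dot R_W\xi_\perp,\qquad \dot R_W=\Pi S\Pi. \tag{3}
$$

In the plane, the finite-time repulsion rate of [2] is thus $\rho_T=\exp\int_0^T\operatorname{tr}\dot R_W\,dt$. For streamlines of a steady flow, $\dot R_W$ is the divergence rate of [1]. In an unsteady flow, streamlines are generally not material, so a replacement for $v$ is needed.

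### 2.2 Slowly varying flows

A flow is *slowly varying* if some observer, called the slow observer, sees

$$
\dot y=u(y,\tau,\varepsilon),\qquad \tau=\varepsilon t, \tag{4}
$$

with $u$ smooth. The slow observer is unknown. Its motion is unrestricted and may depend on $\varepsilon$.

Put $u_0=u|_{\varepsilon=0}$. Assume that $u_0(\cdot,\tau)$ vanishes on a smooth family of $n_c$-dimensional manifolds $M_0(\tau)$. Their union $\mathcal M_0$ over a slow-time interval is taken to be compact, with boundary. Assume that on $\mathcal M_0$ the matrix $\nabla u_0$ has $n_s$ eigenvalues with negative real part and $n_u$ with positive real part, where $n_s+n_u+n_c=n$.

Fenichel's theorem [21, Theorem 9.1] applies to the field $X=(u,\varepsilon,0)$ in $(y,\tau,\varepsilon)$-space. For every finite $r$, it gives locally invariant $C^r$ manifolds $\mathcal W^s$, $\mathcal W^u$ and $\mathcal M=\mathcal W^s\cap\mathcal W^u$ through $\mathcal M_0\times\{0\}$. They are tangent there to the center-stable, center-unstable and center subspaces of $DX$. While orbits remain nearby, those in $\mathcal W^s$ approach $\mathcal M$ exponentially, and those in $\mathcal W^u$ do so in backward time.

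The slices at fixed $(\tau,\varepsilon)$ are written $W^s(t)$, $W^u(t)$ and $M(t)$. These are the structures to be approximated. The set $M(t)$ is a hyperbolic trajectory if $n_c=0$ and a slow manifold otherwise. The results hold for any choice of Fenichel manifolds with $r$ large enough in terms of $k$ and $n$.

## 3 The objective trajectory divergence rate

For a rigid velocity field $\kappa$, define

$$
E_\kappa=\partial_tS+\mathcal L_\kappa S,\qquad \mathcal L_\kappa S=(\kappa\cdot\nabla)S+S\nabla\kappa-(\nabla\kappa)S.
$$

Differentiating (1) gives $\partial_t\tilde S=Q^\dagger E_{\kappa_0}Q$. So $E_\kappa$ is the rate of change of strain seen by an observer moving with $\kappa$.

Fix a length $\ell>0$. At a given point $(x,t)$, minimize $|E_\kappa|^2+\ell^2|\nabla E_\kappa|^2$ over rigid fields $\kappa$. This is a linear least-squares problem with $n(n+1)/2$ unknowns and operator

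$$
L\kappa=(\mathcal L_\kappa S,\ \ell\nabla\mathcal L_\kappa S)\big|_{(x,t)}.
$$

Call the point *nondegenerate* if $L$ is injective. The minimizer is then

$$
\kappa_*=-(L^\dagger L)^{-1}L^\dagger(\partial_tS,\ \ell\nabla\partial_tS). \tag{5}
$$

Let $a(x,t)$ and $\Omega(x,t)$ be the value and the gradient of this rigid field at $x$, and set

$$
w=v-a,\qquad B=\nabla v-\Omega. \tag{6}
$$

Under a change of observer, $\tilde\kappa=Q^\dagger(\kappa-\kappa_0)$ ranges over all rigid fields, and $\tilde E_{\tilde\kappa}=Q^\dagger E_\kappa Q$. Hence nondegeneracy is independent of the observer, and

$$
\tilde\kappa_*=Q^\dagger(\kappa_*-\kappa_0). \tag{7}
$$

By (1) and (7), $w$ and $B$ are objective.

### 3.1 Fields of higher order

The *fitted observer* through $(x,t)$ is defined by

$$
\frac{db}{ds}=a(b,t+s),\qquad \frac{dQ}{ds}=\Omega(b,t+s)Q,\qquad b(0)=x,\quad Q(0)=I. \tag{8}
$$

Let $\tilde v(y,s)$ be the velocity seen by this observer, and let $U$ be its Taylor polynomial of degree $k-1$ at $(0,0)$. The coefficients of $U$ are found by differentiating (8), so no integration is involved.

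Fix the type $(n_s,n_u)$ of the structure sought, and order the eigenvalues of $B(x,t)$ by real part. Denote the first $n_s$ by $\lambda^s$ and the last $n_u$ by $\lambda^u$. For $k\geq2$, restrict to points where $\operatorname{Re}\lambda^s<0<\operatorname{Re}\lambda^u$ and each group is separated in real part from the other eigenvalues. With $\alpha$ ranging over multi-indices, define

$$
f_B(z)=\prod_{|\alpha|\le k-2}\prod_{l}\Big(1-\frac{z}{\alpha\cdot\lambda^s-\lambda^u_l}\Big)\ \prod_{|\alpha|\le k-2}\prod_{l}\Big(1-\frac{z}{\alpha\cdot\lambda^u-\lambda^s_l}\Big). \tag{9}
$$

No denominator vanishes, and $f_B(0)=1$. The coefficients are symmetric in each group of eigenvalues, so they are real and smooth in $B$. Finally, set

$$
w_k(x,t)=\big[f_B(\mathcal D_U)^{\nu}\,U\big](0,0),\qquad \nu=\tfrac12k(k-1), \tag{10}
$$

where $B=B(x,t)$ is held constant. In particular, $w_1=w$. The rate $\dot R_k$ of Section 1.1 is defined wherever $w_k\neq0$.

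**Theorem 1.** *The following hold wherever the quantities are defined.*

*(a) $w_k$ and $\dot R_k$ are objective and depend only on the $(k+2)$-jet of $v$.*

*(b) If an observer sees a steady flow $\tilde v$, then $w_k=\tilde v$ for that observer. Thus $\dot R_k$ is the exact rate (3) of that observer's streamlines.*

*(c) For a slowly varying flow seen by the slow observer, $w_k$ and $B$ are smooth in $(y,\tau,\varepsilon)$ and equal $u_0$ and $\nabla u_0$ at $\varepsilon=0$.*

*Proof.* (a) By (7), equation (8) selects the same rigid motion whichever observer supplies the data, up to a constant rotation of axes. Formula (10) is equivariant under that rotation.

The fields $a$ and $\Omega$ depend on the 3-jet of $v$. The polynomial $U$ involves derivatives of $b$ and $Q$ up to order $k$. By (8), these involve derivatives of $a$ and $\Omega$ up to order $k-1$, and hence of $v$ up to order $k+2$.

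(b) For that observer $\partial_tS=0$, so $\kappa_*=0$ and the fitted observer is at rest. Then $\mathcal D_UU=\partial_sU=0$, and (10) gives $w_k=U(0,0)$.

(c) In the slow frame, (5) gives $(a,\Omega)=\varepsilon(\bar a,\bar\Omega)$ with $\bar a,\bar\Omega$ smooth in $(y,\tau,\varepsilon)$. So the solution of (8) is a smooth function of $\varepsilon s$, of $\varepsilon$, and of its starting point. It follows that the coefficients of $U$ are smooth and that

$$
\partial_s^j\partial_y^\beta\tilde v(0,0)=O(\varepsilon^j). \tag{11}
$$

At $\varepsilon=0$ we have $\partial_sU=0$, and the argument for (b) applies. ∎

By (c), on compact sets where it is defined, $w_k$ has no spurious zeros away from the zeros of $u_0$ once $\varepsilon$ is small.

### 3.2 Physical interpretation

The field $w$ is the velocity of a particle relative to the local strain pattern. If $\mathcal D_vw=0$, the flow carries streamlines of $w$ into streamlines of $w$. Otherwise $w$ points slightly across the material structures.

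Along a trajectory in $W^s$, this error is a sum of modes with rates $\alpha\cdot\lambda^s-\lambda^u_l$. These are the divisors in the classical power-series computation of invariant manifolds, and the polynomial (9) removes the corresponding modes. For a planar incompressible saddle with eigenvalues $\pm\lambda$, it is

$$
f_B(z)=\prod_{j=1}^{k-1}\Big(1-\frac{z^2}{j^2\lambda^2}\Big).
$$

The first correction is simple when $n_c=0$. For $k=2$,

$$
U=w+By+s\dot w,\qquad \dot w=\partial_tw+(a\cdot\nabla)w-\Omega w.
$$

Then $\mathcal D_U^iU=(-B)^{i-1}\dot w$ for $i\geq1$, and $f_B(-B)=0$ by the Cayley–Hamilton theorem. Therefore

$$
w_2=w+B^{-1}\dot w. \tag{12}
$$

### 3.3 Remarks on nondegeneracy

Nondegeneracy holds for an open dense set of jets in every dimension. A generic planar incompressible flow is nondegenerate at every point of space-time. Both facts are proved in Appendix A. Some condition of this kind is unavoidable.

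**Example 1 – Linear saddle flow.** Let $v=Ax$ with $A$ hyperbolic. For every vector $\Delta$, the observer $x=y+e^{tA}\Delta$ also sees the steady flow $Ay$. An objective field with property (b) of Theorem 1 would have to equal $A(x-e^{tA}\Delta)$ for all $\Delta$, which is impossible.

If $\kappa\mapsto\mathcal L_\kappa S$ is already injective at the point, one may take $\ell=0$. This requires a compressible flow. The proofs are unchanged, and $w_k$ then needs only the $(k+1)$-jet.

## 4 Approximation of slow manifolds and hyperbolic coherent structures

Consider a slowly varying flow for which $u_0$ is nondegenerate along $\mathcal M_0$. By Theorem 1(c), Fenichel's theorem also applies to $(w_k,0,0)$. This gives invariant manifolds $\hat M(t)$, $\hat W^s(t)$ and $\hat W^u(t)$ of the steady field $w_k(\cdot,t)$, with $t$ frozen. When $n_c=0$, they are the unique nearby zero of $w_k$ and its local stable and unstable manifolds.

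For a point $p$, let $d$ be its distance from $M(t)$, and put $\delta=\varepsilon+d$.

**Theorem 2.** *Fix $k\ge1$ and a compact subset of the interior of $\mathcal M_0$. There are a neighborhood of this set and constants $C,\varepsilon_0$, independent of the motion of the slow observer, such that the following hold in that neighborhood for $0<\varepsilon\le\varepsilon_0$.*

*(a) If $p\in W^s(t)$, the component of $w_k(p,t)$ normal to $W^s(t)$ is at most $C\varepsilon\delta^{k-1}$. The same holds for $W^u(t)$.*

*(b) Each point of $\hat W^s(t)$ is within $C\varepsilon\delta^{k-1}$ of $W^s(t)$, and likewise for the unstable manifolds. Each point of $\hat M(t)$ is within $C\varepsilon^k$ of $M(t)$.*

*(c) If $W=W^s(t)$ or $W=W^u(t)$ is a curve, then at its points*

$$
\|\dot R_k-\dot R_W\|\le C\,\varepsilon\delta^{k-1}/|w_k| .
$$

For a planar saddle, (b) gives $|w_k|\ge d/C$ when $d\geq\varepsilon$ and $k\ge2$. There $\dot\rho_k$ equals the true repulsion rate of the coherent structure up to $O(\varepsilon d^{k-2})$.

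The constants are uniform if $u$ depends smoothly on parameters in a compact set, since the parameters can be appended to $\tau$.

### 4.1 Derivation of the error estimates

By objectivity, we may work in the slow frame. Write $\mathcal D=\mathcal D_u$. Given $p$, choose $m_0\in\mathcal M_0$ within $O(\delta)$ of $(p,\tau)$, and put $A=\nabla u_0(m_0)$. Theorem 1(c) gives $B=B(p,t)=A+O(\delta)$. All bounds below are uniform in $m_0$, by compactness.

**Lemma 1.** *Let $Z(y,\tau,\varepsilon)$ be a smooth spatial vector field equal to $u_0$ at $\varepsilon=0$. If $p\in W^s(t)$, the component of $f_B(\mathcal D)^\nu Z$ normal to $W^s(t)$ at $p$ is $O(\varepsilon\delta^{k-1})$. The constant depends on $Z$ only through bounds on finitely many derivatives. The same holds for $W^u(t)$.*

*Proof.* Take coordinates $(\zeta,\eta)$ centered at $(m_0,0)$ in which $\mathcal W^s=\{\eta=0\}$, with the shifted slow time and $\varepsilon$ among the components of $\zeta$. Write $X=(F,G)$, so that $F(0,0)=0$ and $G(\zeta,0)=0$.

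Let $NZ(\zeta)$ be the $\eta$-component of $Z$ on $\eta=0$. Its size is comparable to that of the normal component. Since $\mathcal DZ=[X,Z]$ and $\partial_\zeta G(\zeta,0)=0$,

$$
N\mathcal DZ=\Lambda NZ,\qquad \Lambda=F(\zeta,0)\cdot\partial_\zeta-H(\zeta),\qquad H=\partial_\eta G(\zeta,0).
$$

At $\varepsilon=0$ we have $Z=X$, which is tangent to $\mathcal W^s$. Hence $NZ=\varepsilon g$, where $g$ has bounded derivatives. Also $\Lambda$ commutes with multiplication by $\varepsilon$. The point $p$ has $|\zeta|=O(\delta)$, and it remains to show that $f_B(\Lambda)^\nu g=O(\delta^{k-1})$ there.

Let $I_j$ be the set of functions whose derivatives of order less than $j$ vanish at $\zeta=0$. The operator $\Lambda$ preserves $I_j$. On the Taylor term of degree $j$ it acts as

$$
\Lambda_0=(\partial_\zeta F(0,0)\,\zeta)\cdot\partial_\zeta-H(0).
$$

Choose linear coordinates $\xi$ on the stable subspace and $(\sigma,\varepsilon)$ on the center subspace. On $\mathcal M$, the field $X$ is $\varepsilon$ times a field tangent to the level sets of $\varepsilon$. Therefore

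$$
\Lambda_0=\Lambda_1+\Lambda_2,\qquad \Lambda_1=(K\xi)\cdot\partial_\xi-H(0),\qquad \Lambda_2=\varepsilon\,c\cdot\partial_\sigma,
$$

with $c$ constant. Here $K$ and $H(0)$ have the stable and unstable eigenvalues of $A$, respectively.

The operators $\Lambda_1$ and $\Lambda_2$ commute, and $\Lambda_2^{j+1}=0$ on polynomials of degree $j$. Triangularizing $K$ and $H(0)$ shows that, on homogeneous polynomials of degree $i$ in $\xi$, the eigenvalues of $\Lambda_1$ are $\alpha\cdot\lambda^s-\lambda^u_l$ with $|\alpha|=i$, counted with multiplicity.

By (9) and the Cayley–Hamilton theorem, $f_A(\Lambda_1)=0$ on polynomials of degree at most $k-2$. On such polynomials, $f_A(\Lambda_0)$ is therefore $\Lambda_2$ times an operator commuting with $\Lambda_2$. It follows that $f_A(\Lambda)^{j+1}$ maps $I_j$ into $I_{j+1}$ for $j\le k-2$. Thus

$$
f_A(\Lambda)^{j(j+1)/2}g\in I_j,\qquad 0\le j\le k-1. \tag{13}
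$$

Now write $f_B=f_A+\delta e$, where $e$ is a polynomial with bounded constant coefficients. Then

$$
f_B(\Lambda)^\nu g=\sum_i\binom{\nu}{i}\delta^i\,e(\Lambda)^if_A(\Lambda)^{\nu-i}g.
$$

If $i\le k-1$ and $j=k-1-i$, then $\nu-i\ge j(j+1)/2$. By (13) and Taylor's theorem, the $i$th term is $O(\delta^{i+j})=O(\delta^{k-1})$ at $p$. Terms with larger $i$ obey the same bound because of the factor $\delta^i$.

For $W^u$, exchange stable and unstable and use the second product in (9). ∎

The next lemma shows that the high derivatives in this formula can be discarded. This is what keeps the number of derivatives at $k+2$.

**Lemma 2.** *Let $\tilde v$ be the velocity seen by the fitted observer through $(p,t)$. Then*

$$
w_k(p,t)=[f_B(\mathcal D_{\tilde v})^\nu\tilde v](0,0)+O(\varepsilon\delta^{k-1}).
$$

*Proof.* We have $\mathcal D_{\tilde v}\tilde v=\partial_s\tilde v$. By induction from (2), each component of $\mathcal D_{\tilde v}^i\tilde v$ with $i\ge1$ is a sum of products of components of derivatives $\partial_s^j\partial_y^\beta\tilde v$. Each product has two properties:

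- the total number $J$ of $s$-derivatives is at least one;
- the number of factors is $1+\sum|\beta|$.

Let $J'$ be the number of undifferentiated factors. Since $\tilde v(0,0)=w(p,t)=O(\delta)$, equation (11) bounds the product by $C\varepsilon^J\delta^{J'}$.

Replacing $\tilde v$ by $U$ deletes exactly the products that contain a factor with $j_*+|\beta_*|\ge k$. If $\beta_*=0$, then $J\ge k$. Otherwise, the number of factors without $y$-derivatives is

$$
1+\sum_{\beta\ne0}(|\beta|-1)\ge|\beta_*|.
$$

Each of these contributes at least one to $J+J'$, and the distinguished factor contributes $j_*$. So $J+J'\ge k$ in both cases. Since $J\geq1$, every deleted product is $O(\varepsilon\delta^{k-1})$. ∎

*Proof of Theorem 2.* (a) By the proof of Theorem 1(c), the fitted observer through $(p,t)$ has rigid velocity $\varepsilon\bar\kappa(y,\tau,\varepsilon)$ in the slow frame. The derivatives of $\bar\kappa$ are bounded uniformly in the starting point. The field $\tilde v$ is $Z=u-\varepsilon\bar\kappa$ written in that observer's coordinates.

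Since (2) commutes with changes of coordinates, Lemma 2 gives

$$
w_k(p,t)=[f_B(\mathcal D)^\nu Z](p,t)+O(\varepsilon\delta^{k-1}).
$$

Lemma 1 now proves (a).

(b) Let $y(s)$ be the orbit of the frozen field $w_k(\cdot,t)$ starting at $p\in\hat W^s(t)$. The manifold $\hat M(t)$ is within $O(\varepsilon)$ of $M(t)$, and the speed on it is $O(\varepsilon)$. So for a small fixed $c>0$ and $0\le s\le c/\varepsilon$, the orbit stays in one chart of Lemma 1 and within $O(\delta)$ of $M(t)$.

By (a) and the mean value theorem,

$$
\frac{d\eta}{ds}=\hat H(s)\eta+O(\varepsilon\delta^{k-1}),
$$

where $\hat H(s)$ is close to $H(0)$. The spectrum of $H(0)$ lies in the right half-plane. In an adapted norm, there is therefore $\mu>0$ with $\frac{d}{ds}|\eta|\ge\mu|\eta|-C\varepsilon\delta^{k-1}$. Since $\eta(c/\varepsilon)$ is bounded,

$$
|\eta(0)|\le C\varepsilon\delta^{k-1}+Ce^{-\mu c/\varepsilon}=O(\varepsilon\delta^{k-1}).
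$$

The unstable case follows by running the frozen flow backward. A point of $\hat M(t)$ has $\delta=O(\varepsilon)$, so it is within $O(\varepsilon^k)$ of both $W^s(t)$ and $W^u(t)$. These meet transversally along $M(t)$, which gives the last claim.

(c) The norm $\|\Pi_k-\Pi\|$ is the sine of the angle between $w_k$ and $W$. By (a), it is at most $C\varepsilon\delta^{k-1}/|w_k|$, and $S$ is bounded. ∎

### 4.2 Comparison with other methods

**Example 2 – A slowly modulated cellular flow.** Suppose that the slow observer sees

$$
u=\big((\sin y_1-\chi(\tau))\cos y_2,\ -\cos y_1\sin y_2\big),\qquad 0<\chi<1.
$$

The axis $y_2=0$ is invariant. Solving $\dot y_1=\sin y_1-\chi(\varepsilon t)$ order by order gives the hyperbolic trajectory

$$
y_1=\arcsin\chi+\frac{\varepsilon\chi'}{1-\chi^2}+O(\varepsilon^2). \tag{14}
$$

The strain components are $S_{11}=-S_{22}=\cos y_1\cos y_2$ and $S_{12}=\frac12\chi\sin y_2$. The objective saddle of [9], which is the local maximum of the largest strain eigenvalue, lies at the origin. It misses (14) by about $\arcsin\chi$ for every small $\varepsilon$.

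An observer translating along the axis at speed $V$ sees the stagnation point at $\sin y_1=\chi+V$, if there is one. The field $\dot\rho$ of [1] is singular at that point, so its saddle pattern is also displaced by an amount that does not vanish with $\varepsilon$.

Now evaluate (5) on the axis, for $0\le y_1<\pi/2$. Let $\kappa$ have value $(a_1,a_2)$ and angular velocity $\omega$ at the point, and write $T=\mathcal L_\kappa S$. Then

$$
\partial_1T_{11}=-a_1\cos y_1,\qquad \partial_1T_{12}=\omega\big(\tfrac12\chi+2\sin y_1\big),
$$

$$
\partial_2T_{11}=\omega(\sin y_1+\chi)-a_2\cos y_1,\qquad \partial_2T_{12}=0.
$$

The first three identities show that the point is nondegenerate. The only nonzero entries of $(\partial_tS,\ell\nabla\partial_tS)$ on the axis come from $\partial_2\partial_tS_{12}$. By the fourth identity, this vector is orthogonal to the range of $L$, so $\kappa_*=0$. Equations (6) and (12) give

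$$
w_1=(\sin y_1-\chi,\ 0),\qquad w_2=\Big(\sin y_1-\chi-\frac{\varepsilon\chi'}{\cos y_1},\ 0\Big).
$$

The zero of $w_1$ reproduces the first term of (14), and the zero of $w_2$ reproduces both terms. Every observer finds these same points.

## 5 Optimality of the number of derivatives

A *rule of order $m$* decides whether to mark a point $(x,t)$ using only $\varepsilon$, the point, and the $m$-jet of $v$ there. It need not be objective or continuous. Its *error* on a flow is the supremum of the distances from the hyperbolic trajectory to the marked points, taken at $t=0$ within a fixed small neighborhood of that trajectory. The error is infinite if no point there is marked.

Let $u_0$ be a steady divergence-free field with a hyperbolic zero at the origin, where it is nondegenerate. Assume that $S(0)$ has simple eigenvalues $s_1,\dots,s_n$, and that $\nabla s_1,\dots,\nabla s_{n-1}$ are linearly independent at the origin. Such fields exist in every dimension, by Appendix A.

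For small $\theta>0$, let $\mathcal F$ be the class of flows that some observer sees as $u_0(y)+\pi(y,\varepsilon t)$ for $|\varepsilon t|\le1$. Here $\pi$ is a divergence-free polynomial of degree at most $m$, with coefficients bounded by $\theta$.

**Theorem 3.** *Let $m\ge2$. There is $c>0$ such that, for all small $\varepsilon$, every rule of order $m$ has error greater than $c\,\varepsilon^{m-2}$ on some flow in $\mathcal F$. For $m\ge3$, marking the zeros of $w_{m-2}$ has error $O(\varepsilon^{m-2})$ on all of $\mathcal F$.*

*Proof.* The upper bound follows from Theorems 1(a) and 2(b).

For the lower bound, put $h=h_0\varepsilon^{m-2}$, with $h_0$ small and fixed. If the rule has error at most $h/4$ on $u_0$, it marks a point $p$ with $|p|\le h/4$. We construct a flow in $\mathcal F$ that has the same $m$-jet at $(p,0)$, but whose hyperbolic trajectory is at least $h/2$ from $p$. This proves the theorem with $c=h_0/4$.

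*Choice of observer.* Let $z=(\Delta,\Omega_1,\Omega_2)$ consist of a vector and two skew matrices. Put $q=p-\Delta$ and

$$
Q(t)=\exp\Big(\frac{t^{m-1}\Omega_1}{(m-1)!}+\frac{t^m\Omega_2}{m!}\Big),\qquad \dot b=u_0(b)-Q\,u_0(q),\quad b(0)=p.
$$

Use these formulas near $t=0$, and extend $Q$ and $b$ smoothly to all times. The observer $x=Q(t)(y-q)+b(t)$ sees $u_0$ as a field $\tilde u$. Near $t=0$, this field satisfies

$$
\tilde u(q,t)=u_0(q),\qquad \nabla\tilde u(q,t)=Q^\dagger\nabla u_0(b)\,Q-Q^\dagger\dot Q. \tag{15}
$$

For $z=0$ we have $\tilde u=u_0$.

Let $\Phi(p,z)=\partial_t^{m-1}\nabla\tilde u(q,0)$. This is a trace-free matrix, and $\Phi(p,0)=0$. Write $A=\nabla u_0(0)$. At $p=0$ we have $b=(e^{tA}-I)\Delta+O(|z|^2)$, so

$$
d_z\Phi(0,0)\,z=\big((A^{m-1}\Delta)\cdot\nabla\big)\nabla u_0(0)+A\Omega_1-\Omega_1A-\Omega_2.
$$

In the eigenbasis of $S(0)$, the diagonal entries of this matrix are $(A^{m-1}\Delta)\cdot\nabla s_i$. For given $\Delta$, the symmetric off-diagonal entries can be prescribed by a unique $\Omega_1$. The skew part can then be prescribed by a unique $\Omega_2$.

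Hence $d_z\Phi(0,0)$ maps onto the trace-free matrices, and its kernel is a line on which $\Delta\not\equiv0$. By the implicit function theorem, for small $p$ and $h$ there is $z$ with

$$
\Phi(p,z)=0,\qquad |\Delta|=h,\qquad |z|\le Ch. \tag{16}
$$

*Matching the jet.* Let $\pi_0(y,t)$ be the Taylor polynomial of degree $m$ of $\tilde u-u_0$ at $(q,0)$. It is divergence-free, and its coefficients are $O(h)$.

By (15), it has no terms $t^j(y-q)^\beta$ with $\beta=0$. By (16), it has none with $|\beta|=1$ and $j=m-1$. Its degree in $t$ is therefore at most $m-2$. So $\pi(y,\tau)=\pi_0(y,\tau/\varepsilon)$ has coefficients $O(h_0)$, which are below $\theta$ if $h_0$ is small.

Let $v$ be the flow that this observer sees as $u_0+\pi_0$. Then $v\in\mathcal F$. Since $u_0+\pi_0$ and $\tilde u$ have the same $m$-jet at $(q,0)$, the flows $v$ and $u_0$ have the same $m$-jet at $(p,0)$. The rule therefore marks $p$ for $v$.

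*Position of the trajectory.* In $y$-coordinates, the hyperbolic trajectory $\gamma$ of $v$ stays near the origin for $|t|\le1/\varepsilon$. It solves

$$
\dot\gamma=(A+A_1(t))\gamma+\pi_0(0,t),
$$

with $A_1$ uniformly small. Since $\pi_0(q,t)=0$ and $|q|\le 2h$, the forcing is $O(h_0h)$ on this interval.

A small bounded perturbation of a hyperbolic constant matrix retains an exponential dichotomy [22]. Variation of constants then gives

$$
|\gamma(0)|\le Ch_0h+Ce^{-\mu/\varepsilon}\le h/4,
$$

for $h_0$ and $\varepsilon$ small. At $t=0$ the coordinates are related by $x=y+\Delta$. The distance from $p$ to the hyperbolic trajectory is thus at least $|\Delta|-|p|-|\gamma(0)|\ge h/2$. ∎

When the slow frame is known, the zero-derivative principle achieves error $O(\varepsilon^{m+1})$ from the $m$-jet [7]. For an incompressible flow, the same accuracy in an unknown frame takes three more derivatives.

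For compressible flows, take $\Omega_1=\Omega_2=0$ and any $\Delta$ of length $h=h_0\varepsilon^{m-1}$. The polynomial $\pi_0$ then has degree at most $m-1$ in $t$, and the same proof gives the lower bound $c\,\varepsilon^{m-1}$. This is attained by the variant with $\ell=0$ wherever that variant is defined.

The last example shows that the single power of $\varepsilon$ in Theorem 2(a) cannot be improved at a fixed distance $d$, however many derivatives are used.

**Example 3 – Unsteadiness hidden from a point.** Fix a small $y_*>0$. Let $\varphi$ be a small smooth function with compact support in $(0,y_*)$, and take

$$
u=(-\sin y_1,\ y_2\cos y_1+\tau\varphi(y_1)).
$$

The origin is a hyperbolic trajectory. It is nondegenerate, since there $T_{12}=2\omega$, $\partial_1T_{11}=a_1$ and $\partial_1T_{12}=-a_2/2$ in the notation of Example 2.

Along trajectories, $\frac{d}{dt}(y_2\sin y_1)=\varepsilon t\,\varphi(y_1)\sin y_1$. Let $\Theta'=1/\sin$. Integrating from $t=0$ to $\infty$ shows that, near $y_1=y_*$, the curve $W^s(0)$ is

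$$
y_2\sin y_1=-\varepsilon\int\varphi(\sigma)\big(\Theta(y_1)-\Theta(\sigma)\big)\,d\sigma .
$$

Choose $\varphi$ so that this integral vanishes at $y_1=y_*$ while $\int\varphi\ne0$. Then $W^s(0)$ passes through $(y_*,0)$ with slope $-\varepsilon\int\varphi/\sin^2y_*$. For $\varphi=0$, it passes through the same point with slope zero. The two flows agree near that point for all time, so no pointwise rule determines the direction of $W^s$ there to $o(\varepsilon)$.

## 6 Summary and conclusions

The trajectory divergence rate extends to an objective quantity for unsteady flows in any dimension. The extension agrees with the original whenever some observer sees a steady flow. For slowly varying flows, the fields $w_k$ approximate hyperbolic trajectories, slow manifolds and their stable and unstable manifolds to any order near the core of the structure. For hyperbolic trajectories, they use the least possible number of derivatives.

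The estimates require slow variation in some rigid frame and a nondegenerate strain field. The bound $\varepsilon(\varepsilon+d)^{k-1}$ has been shown optimal for locating hyperbolic trajectories, and for the direction of the stable manifold at fixed $d$, but not between these regimes.

The fields, their zeros and the rates $\dot R_k$ require no integration. Drawing a whole stable or unstable curve requires one streamline of the frozen field per branch. Sensitivity to noise in the derivatives has not been studied, and no numerical tests are reported.

## References

1. G. K. Nave Jr., P. J. Nolan, S. D. Ross, Trajectory-free approximation of phase space structures using the trajectory divergence rate. Nonlinear Dyn. 96 (2019); arXiv:1705.07949.
2. G. Haller, A variational theory of hyperbolic Lagrangian coherent structures. Physica D 240 (2011).
3. G. Haller, A. C. Poje, Finite time transport in aperiodic flows. Physica D 119 (1998).
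4. K. Ide, D. Small, S. Wiggins, Distinguished hyperbolic trajectories in time-dependent fluid flows. Nonlin. Processes Geophys. 9 (2002).
5. G. Haller, R. Iacono, Stretching, alignment, and shear in slowly varying velocity fields. Phys. Rev. E 68 (2003).
6. G. Machado, S. Boblest, T. Ertl, F. Sadlo, Space-time bifurcation lines for extraction of 2D Lagrangian coherent structures. Comput. Graph. Forum 35(3) (2016).
7. C. W. Gear, T. J. Kaper, I. G. Kevrekidis, A. Zagaris, Projecting to a slow manifold: singularly perturbed systems and legacy codes. SIAM J. Appl. Dyn. Syst. 4 (2005).
8. A. Zagaris, H. G. Kaper, T. J. Kaper, Analysis of the computational singular perturbation reduction method for chemical kinetics. J. Nonlinear Sci. 14 (2004).
9. M. Serra, G. Haller, Objective Eulerian coherent structures. Chaos 26 (2016).
10. P. J. Nolan, M. Serra, S. D. Ross, Finite-time Lyapunov exponents in the instantaneous limit and material transport. Nonlinear Dyn. 100 (2020).
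11. M. Tabor, I. Klapper, Stretching and alignment in chaotic and turbulent flows. Chaos Solitons Fractals 4 (1994).
12. T. Günther, M. Gross, H. Theisel, Generic objective vortices for flow visualization. ACM Trans. Graph. 36(4) (2017).
13. M. Hadwiger, M. Mlejnek, T. Theußl, P. Rautek, Time-dependent flow seen through approximate observer Killing fields. IEEE Trans. Vis. Comput. Graph. 25 (2019).
14. G. Haller, Can vortex criteria be objectivized? J. Fluid Mech. 908 (2021).
15. H. Theisel, M. Hadwiger, P. Rautek, T. Theußl, T. Günther, Vortex criteria can be objectivized by unsteadiness minimization. arXiv:2106.16169.
16. B. Kaszás, T. Pedergnana, G. Haller, The objective deformation component of a velocity field. arXiv:2212.06617.
17. F. Kogelbauer, T. Pedergnana, An objective measure of unsteadiness. arXiv:2507.14789.
18. T. Pedergnana, F. Kogelbauer, Objective detection of coherent vortices from instantaneous flow data. arXiv:2511.15777.
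19. L. Hofmann, F. Sadlo, Extraction of distinguished hyperbolic trajectories for 2D time-dependent vector field topology. Comput. Graph. Forum 39(3) (2020).
20. T. Günther, H. Theisel, Objective Lagrangian vortex cores and their visual representations. IEEE Trans. Vis. Comput. Graph. (2024), doi:10.1109/TVCG.2024.3456384.
21. N. Fenichel, Geometric singular perturbation theory for ordinary differential equations. J. Differential Equations 31 (1979).
22. W. A. Coppel, *Dichotomies in Stability Theory*. Lecture Notes in Mathematics 629, Springer (1978).
23. M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*. Springer (1973).

## Appendix A Genericity of nondegeneracy

Let $A$ be diagonal and trace-free, with distinct nonzero entries. Consider the divergence-free field

$$
v=Ax+(x_2^3,\dots,x_n^3,x_1^3).
$$

At the origin $\nabla S=0$, so $\mathcal L_\kappa S=0$ forces $\nabla\kappa$ to commute with $A$, and hence to vanish. With indices taken cyclically, $\partial_{i+1}(\mathcal L_\kappa S)_{i,i+1}=3\kappa_{i+1}$. Thus $L$ is injective.

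The polynomial $\det(L^\dagger L)$ is therefore not identically zero, either on all jets or on divergence-free jets. Nondegeneracy is consequently open and dense in both spaces.

Now add a small nonzero multiple of the divergence-free field

$$
\big(\tfrac12x_1^2,\ \dots,\ \tfrac12x_{n-1}^2,\ -x_n(x_1+\dots+x_{n-1})\big).
$$

This preserves nondegeneracy and makes $\nabla s_1,\dots,\nabla s_{n-1}$ independent at the origin, as required in Section 5.

For a planar flow with stream function $\psi$, the tensor $\mathcal L_\kappa S$ is the strain of the flow with stream function $\kappa\cdot\nabla\psi$. So $L\kappa=0$ means that the trace-free Hessian and the third derivatives of $\kappa\cdot\nabla\psi$ vanish at the point. For fixed $\kappa\neq0$, these are six linear conditions on the jet of $\psi$, and they are independent:

- If $\kappa$ is nonzero at the point, then $\kappa\cdot\nabla\psi$ can have any jet there.
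- Otherwise $\kappa$ is a rotation about the point. It acts invertibly on trace-free quadratic forms and on cubic forms, whose angular frequencies are $\pm2$ and $\pm1,\pm3$.

Nonzero rigid fields form a two-dimensional family up to scale. The degenerate jets therefore form a semialgebraic set of codimension at least $6-2=4$. Space-time has dimension three, so by Thom's jet transversality theorem [23], a residual set of stream functions avoids this set at every point.
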